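\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\are}{\vec{e}}
\newcommand{\one}{\mathbf 1}

\title{Level sets and the uniqueness of currents\\ in a network of finite total resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Georgakopoulos's theorem that a locally finite network with summable resistances carries exactly one non-elusive electrical current of finite energy and prescribed intensity. Uniqueness is obtained by counting the edges that cross a level of the potential.
\end{abstract}

\section{Introduction}

In a finite electrical network, the current of a given intensity from a source $p$ to a sink $q$ is determined by Kirchhoff's node and cycle laws. In an infinite network it need not be, even among flows of finite energy. On a two-way infinite path with summable resistances, for instance, one may add to any solution a constant flow that arrives from one end and leaves through the other. Georgakopoulos \cite{Geo} excludes such flows by asking that no net flow cross a finite cut that has $p$ and $q$ on the same side, and calls a flow with this property \emph{non-elusive}. (Section~\ref{sdefs} contains the formal definitions.) He proved the following.

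\begin{theorem}[\cite{Geo}]\label{main}
If $N=(G,r,p,q,I)$ is a locally finite network and $\sum_{e\in E} r(e)<\infty$, then exactly one non-elusive $p$--$q$~flow of intensity $I$ in $N$ has finite energy and satisfies Kirchhoff's cycle law.
\end{theorem}

The difficulty lies in the uniqueness, for which we know of two earlier proofs. The original one finds, in the end compactification of $G$, a topological circle along which the difference of two solutions is positive, and shows that the cycle law extends to such circles. It relies on a limit theorem for topological paths, a lemma on shortcutting them, a decomposition of circles into finite cycles, and the theory of edge-length metrics from \cite{ltop}. The second is due to Carmesin \cite[Sections 5 and 6]{Car}. He extends to non-elusive flows a criterion of Thomassen and of Lyons and Peres, which is based on an infinite sequence of separating subgraphs. His result also covers some networks of infinite total resistance, and we do not reprove it in that generality.

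The purpose of this note is to show that Theorem~\ref{main} follows from a single double count, which needs no ends, no search for a positive cycle or circle, and no approximation of $G$ by a sequence of subgraphs or contractions. Consider first a finite network. The difference $z$ of two solutions has a potential $P$, and it crosses the cut between $\{P>t\}$ and $\{P\le t\}$ only in the downhill direction. As its net flow through this cut is zero, the cut is empty for every $t$, and so $z=0$. In an infinite network this argument is still valid at every level $t$ whose cut is finite. Now the integral over $t$ of the size of the cut equals the sum of the absolute voltages of $z$, which is finite under the hypotheses of Theorem~\ref{main}. Thus almost every level has a finite cut, and that is enough.

The tools are standard. The double count is the discrete co-area formula, see e.g.\ \cite[Section~4]{KL}. The resulting finiteness of almost all level sets has been used in the spectral theory of infinite metric graphs \cite[Section~4]{DKMPT}, and a related link between summable gradients and ends is known in $\ell^1$-cohomology \cite{Gou}. For existence we use the usual construction of the free current by orthogonal projection \cite[Chapter~9]{LP}, a method that goes back to Flanders \cite{Fla}; existence is obtained in Hilbert space in \cite{Geo} as well. Our contribution is the observation that the co-area formula settles uniqueness.

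Theorem~\ref{main} is proved in Sections~\ref{sdefs} to~\ref{suniq}. The only results we assume are the projection theorem in Hilbert space and termwise integration of a series of non-negative functions. Sections~\ref{scond} and~\ref{snlf} record that the same proof yields the two companion results of \cite{Geo}.

\section{Definitions and basic facts}\label{sdefs}

A \emph{network} $N=(G,r,p,q,I)$ consists of a multigraph $G=(V,E)$, \emph{resistances} $r:E\to(0,\infty)$, two distinct vertices $p,q$ in the same component of $G$, and a number $I\in\R$. (A $p$--$q$~path is tacitly assumed in \cite{Geo}; without one there is no non-elusive flow of intensity $I\ne0$.) We take $E$ to be countable, as it must be if $\sum_e r(e)<\infty$.

Each edge $e$ has two orientations. We consider real functions $f$ on the oriented edges that are \emph{antisymmetric}, i.e.\ change sign when the orientation is reversed. Expressions such as $|f(e)|$ and $f(e)g(e)$ then do not depend on the orientation. The \emph{energy} of $f$ is $W(f):=\sum_{e\in E}r(e)f(e)^2$, and its \emph{voltage} along $\are$ is $r(e)f(\are)$.

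For $X\subseteq V$, the \emph{cut} $\partial X$ is the set of edges with exactly one endvertex in $X$. If $\partial X$ is finite, we write $f(\partial X)$ for the sum of $f$ over these edges, each oriented away from $X$. Let $G$ be locally finite. Then $f$ is a \emph{$p$--$q$~flow of intensity $I$} if it satisfies \emph{Kirchhoff's node law}: $f(\partial\{x\})$ equals $I$ for $x=p$, equals $-I$ for $x=q$, and vanishes for all other $x\in V$. Such a flow is \emph{non-elusive} if $f(\partial X)=0$ whenever $\partial X$ is finite and $X$ contains both or neither of $p,q$. The two conditions can be merged into one.

\begin{lemma}\label{cut}
In a locally finite network, an antisymmetric function $f$ is a non-elusive $p$--$q$~flow of intensity $I$ if and only if
\begin{equation}\label{cutlaw}
f(\partial X)=I\bigl(\one_X(p)-\one_X(q)\bigr)\quad\text{for every $X\subseteq V$ with $\partial X$ finite.}
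\end{equation}
\end{lemma}
\begin{proof}
Both conditions are special cases of \eqref{cutlaw}. Conversely, suppose they hold. Only sets $X$ containing exactly one of $p,q$ need checking, and by passing to the complement we may assume that this is $p$. The cut $\partial(X\setminus\{p\})$ is finite, and $f(\partial X)=f(\partial(X\setminus\{p\}))+f(\partial\{p\})=0+I$, because the edges between $p$ and $X\setminus\{p\}$ cancel.
\end{proof}

We say that $f$ satisfies \emph{Kirchhoff's cycle law} if its voltages add up to zero along every (finite) directed cycle. They then add up to zero along every closed walk, since a closed walk splits into cycles and edges traversed back and forth. Choose a root in each component of $G$, and let $P(x)$ be the sum of the voltages along any walk from $x$ to the root of its component. This defines a \emph{potential} $P:V\to\R$ for $f$, meaning that
\begin{equation}\label{pot}
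r(e)f(\are)=P(x)-P(y)\quad\text{whenever $\are$ runs from $x$ to $y$.}
\end{equation}

\section{Existence}\label{sexist}

\begin{lemma}\label{exist}
In every network there is an antisymmetric function $i$ of finite energy that satisfies \eqref{cutlaw} and the cycle law.
\end{lemma}
\begin{proof}
The antisymmetric functions of finite energy form a Hilbert space $H$ under $\langle f,g\rangle:=\sum_e r(e)f(e)g(e)$. For a directed path or cycle $D$, let $\chi_D\in H$ be the function that is $1$ along $D$ and $0$ on the edges outside $D$. Let $Z$ be the closed linear span of the $\chi_C$, where $C$ ranges over the directed cycles. Pick a path $R$ from $p$ to $q$, and write
\[
I\chi_R=i+h\qquad\text{with } i\perp Z \text{ and } h\in Z.
\]
The equations $\langle i,\chi_C\rangle=0$ are the cycle law for $i$.

If $\partial X$ is finite, then the linear functional $f\mapsto f(\partial X)$ is continuous on $H$, as it involves only finitely many coordinates. It vanishes on each $\chi_C$, because a cycle leaves $X$ as often as it enters it. Hence it vanishes on $h$, and $i(\partial X)=I\chi_R(\partial X)=I(\one_X(p)-\one_X(q))$.
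\end{proof}

\section{The main result: Uniqueness}\label{suniq}

\begin{lemma}\label{level}
Let $z$ be an antisymmetric function that satisfies the cycle law and has $z(\partial X)=0$ for every finite cut $\partial X$. If $\sum_e r(e)|z(e)|<\infty$, then $z=0$.
\end{lemma}
\begin{proof}
Let $P$ be a potential for $z$. For $t\in\R$ put $X_t:=\{x\in V: P(x)>t\}$. An edge $e$ with endvertices $x,y$, where $P(x)\ge P(y)$, belongs to $\partial X_t$ precisely when $t\in[P(y),P(x))$. By \eqref{pot}, this interval has length $r(e)|z(e)|$. Summing over the edges, we obtain
\begin{equation}\label{coarea}
\int_{\R}|\partial X_t|\,dt=\sum_{e\in E}r(e)|z(e)|<\infty .
\end{equation}
Thus for almost every $t$ the cut $\partial X_t$ is finite, and so $z(\partial X_t)=0$. But by \eqref{pot}, $z$ is strictly positive on every edge leaving $X_t$. Hence $\partial X_t$ is empty for almost every $t$. Both sides of \eqref{coarea} therefore vanish, and $z=0$.
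\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{cut} and~\ref{exist} provide a flow $i$ with the required properties. Let $f$ be any such flow, and put $z:=i-f$. Then $z$ has finite energy and satisfies the cycle law, and $z(\partial X)=0$ for every finite cut by \eqref{cutlaw}. Since $|z|\le 1+z^2$, we have
\[
\sum_{e\in E}r(e)|z(e)|\le\sum_{e\in E}r(e)+W(z)<\infty .
\]
Lemma~\ref{level} now gives $f=i$.
\end{proof}

Finite total resistance and finite energy were used for uniqueness only to make the voltages summable. So we have proved slightly more: whatever its resistances, a locally finite network has at most one non-elusive $p$--$q$~flow of intensity $I$ that satisfies the cycle law and has absolutely summable voltages.

\section{Finite total conductance}\label{scond}

When the conductances $1/r(e)$ are summable instead, every level can be used and no integration is needed. This gives a short proof of another known fact. Here $G$ need not be locally finite.

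\begin{theorem}[{see \cite[Section~6]{Geo}}]
If $\sum_e 1/r(e)<\infty$, then exactly one $p$--$q$~flow of intensity $I$ has finite energy and satisfies the cycle law, and it is non-elusive.
\end{theorem}
\begin{proof}
By the Cauchy--Schwarz inequality, $\bigl(\sum_e|f(e)|\bigr)^2\le W(f)\sum_e1/r(e)$. Thus $f(\partial X)$ is an absolutely convergent sum for all $f\in H$ and $X\subseteq V$; in particular the node law makes sense. Moreover, $f\mapsto f(\partial X)$ is continuous on $H$. The proof of Lemma~\ref{exist} therefore shows that the function $i$ constructed there satisfies \eqref{cutlaw} for all cuts, finite or not, and so it is a non-elusive flow as required.

If $z$ is the difference of two flows as in the statement, then absolute convergence gives $z(\partial X)=\sum_{x\in X}z(\partial\{x\})=0$ for every $X$. Define the sets $X_t$ from a potential for $z$ as before. Since $z$ is positive on every edge leaving $X_t$, all the cuts $\partial X_t$ are empty, and $z=0$.
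\end{proof}

\section{Non-locally-finite networks}\label{snlf}

For graphs with vertices of infinite degree, it is proposed in \cite[Section~7]{Geo} to impose conservation of flow on finite cuts only. Accordingly, call an antisymmetric function a \emph{relaxed flow of intensity $I$} if it satisfies \eqref{cutlaw}. In the proof of Theorem~\ref{main}, local finiteness was needed only for Lemma~\ref{cut}, which has now become a definition. The same proof therefore establishes the following extension, which is stated in \cite{Geo} with the details left to the reader.

\begin{theorem}
In any network with $\sum_e r(e)<\infty$, exactly one relaxed flow of intensity $I$ has finite energy and satisfies the cycle law. \qed
\end{theorem}

\end{document}
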